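\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\slab}[1]{\overline{#1}}
\newcommand{\Leff}{\Lambda_{\rm eff}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OM}{\Omega_{\rm M}}
\newcommand{\OK}{\Omega_{\rm K}}
\newcommand{\OQ}{\Omega_{\cQ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LCDM}{$\Lambda$CDM}
\allowdisplaybreaks

\title{The cosmological term of cosmic voids:\\
an exact formula and a background-free bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
I turn the proposal that $\Lambda$ is a running counterterm for the kinetic
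energy of void expansion (arXiv:2404.02129) into two theorems of full general
relativity, for spatially closed universes of any size and topology. For
irrotational dust the counterterm equals the kinetic energy of void outflow
weighted by negative spatial curvature, minus a square. For any matter obeying
the strong energy condition, its average over a time $\Delta$ is at most
$12\eps/\Delta^2$ at leading order, plus explicit density terms, where
$\eps\simeq\frac12\av{v^2}$ measures the outflow. The coefficient 12 is optimal.
This bound needs no background metric, no expansion in a small parameter and no
control of shear or spatial curvature. The mechanism exists and can have the
proposed sign. With outflows of hundreds of kilometres per second, however, it
falls three orders of magnitude short of the \LCDM\ volume acceleration. At
moderate density contrasts it also falls short of the backreaction required by
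the Timescape model.
\end{abstract}
\clearpage

For over a quarter of a century the expansion of the Universe has been fitted
with a constant that nobody can derive. In the same years galaxy surveys have
shown that the space which is expanding is mostly empty. Whether these two facts
are related has been hard to settle, because each side doubts the other's
starting point. One assumes a background metric. The other assumes a closure for
averaged equations. What is needed is an inequality, valid for exact solutions,
that says how large a cosmological term a given amount of structure can produce.

Wiltshire \cite{W24} has proposed which quantity should enter such an
inequality. In his picture $\Lambda$ is a counterterm with a running coupling,
which offsets the monopole of the kinetic energy of expansion of small voids.
His evidence is that the curvature at void centres in numerical relativity
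simulations \cite{Williams} is close to the mean curvature of the Timescape
cosmology \cite{clocks,dnw}. He does not derive the counterterm or its running.
Here I give an exact formula for the first and a rigorous bound on the second.
They confirm that the kinetic energy of void expansion controls the effect. They
also show that small voids have too little of it to replace dark energy in the
growth of cosmic volume.

The voids in question are about $30\,h^{-1}$Mpc across, one per cent of the
Hubble radius. Their contrasts in density and curvature are of order one, so
neither may be treated as a perturbation. The speed at which they expand into
their surroundings is nevertheless small, since it is a difference of Hubble
rates multiplied by a short distance. The argument below rests on this speed.

The usual language for the problem is that of Buchert \cite{Buchert00}. Take
irrotational dust with no cosmological constant, sliced orthogonally to its flow,
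and set $c=1$. Write $\av{\cdot}$ for the volume average on a slice, $a^3$ for
the volume, and $H=\dot a/a$. The averaged Einstein equations are
\begin{equation}\label{eq:buchert}
\OM+\OK+\OQ=1\,,\qquad
3\frac{\ddot a}{a}+4\pi G\av{\rho}=\cQ\equiv\tfrac23\av{\delta\theta^2}-\av{|\sigma|^2}\,.
\end{equation}
Here $\delta\theta=\theta-\av\theta$ is the fluctuation of the expansion,
$|\sigma|^2=\sigma_{ij}\sigma^{ij}$ is the squared shear,
$\OM=8\pi G\av\rho/3H^2$, $\OK=-\av{\mathcal R}/6H^2$ and $\OQ=-\cQ/6H^2$, where
$\mathcal R$ is the spatial scalar curvature.\footnote{An observer looking in
the direction $e$ sees the local Hubble rate $\frac13\theta+\sigma_{ij}e^ie^j$.
Its sky monopole is $\frac13\theta$, and $H$ is the volume average of that
monopole. In Timescape terminology all quantities here are bare ones.} The
backreaction $\cQ$ stands where $\Lambda$ stands in the
Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) equations. It also drives the
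emergence of curvature, since mass conservation gives
$\frac{\dd}{\dd t}\big(a^2H^2(\OK+\OQ)\big)=\frac23\cQ\,a\dot a$. The Timescape
fit $\OQ=-0.0293$ \cite{dnw} requires $\cQ\simeq0.18H^2$ today. Buchert's recent
closure of (\ref{eq:buchert}) by DESI data requires between $0.25H^2$ and
$1.56H^2$, depending on the data set \cite{Buchert26}.

Several results limit $\cQ$ or its relatives. It vanishes on a Newtonian torus
\cite{BE}, and a relativistic counterpart of this fact has long been sought
\cite{Buchert00,BB}. R\"as\"anen \cite{Rasanen} proved $Ht\le1$ for irrotational
dust without using a background, but this still permits acceleration. Small holes
in Szekeres Swiss-cheese models have little effect on the mean expansion, under
regularity assumptions \cite{tardis}. Green and Wald \cite{GW} proved that
short-wavelength backreaction is traceless, assuming a family of metrics that
converges to a background with bounded first derivatives. The relevance of those
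assumptions is disputed \cite{Buchert15}. Most recently Mondino, Ryborz and
S\"amann \cite{MRS} showed that the strong energy condition survives uniform
limits of uniformly globally hyperbolic metrics, with no control of derivatives.
The last two theorems concern a limit, and presuppose a metric to converge to.
Theorem~\ref{th:bound} below gives explicit numbers for a single spacetime, which
need not be close to any other.

To state the results, let $(M,g)$ be a smooth globally hyperbolic spacetime of
signature $(-+++)$, foliated by closed connected spacelike Cauchy surfaces
$\Sigma_t$. The slicing is otherwise arbitrary. Denote its lapse by $N$, its
future unit normal by $n$, the expansion of $n$ by $\theta$, and the spatial
metric and derivative by $q_{ij}$ and $D$. Label the slices by volume-average
proper time, so that $\av N=1$ and $3H=\av{N\theta}$. Of the matter I assume only
that, for some continuous function $\rho$,
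\begin{equation}\label{eq:sec}
\Ric(u,u)\ge4\pi G\rho\ge0\qquad\hbox{for every unit timelike vector }u.
\end{equation}
When $\Lambda=0$ this holds for dust or a fluid of non-negative pressure, with
$\rho$ the rest-frame density. It also holds for any superposition of streams, so
vorticity and virialized motion are allowed. I take the counterterm to be the
cosmological constant that must be inserted in the FLRW acceleration equation to
reproduce the true volume:
\begin{equation}\label{eq:Leff}
\Leff(t)\equiv3\frac{\ddot a}{a}+4\pi G\av{N\rho}\,.
\end{equation}
For irrotational dust on its comoving slices, $N=1$ and $\Leff=\cQ$.

The kinetic energy of void expansion can be defined without a background. Call a
smooth vector field $v$ tangent to the slices an \emph{outflow} if
\begin{equation}\label{eq:outflow}
D\cdot(Nv)=N\theta-3H\,.
\end{equation}
It streams out of the regions that expand faster than average. The right side has
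zero mean, so there is exactly one outflow of the form $v=DU$. Observers who
follow $N(n-v)$ see every volume element grow at the same rate,
$N\theta-D\cdot(Nv)=3H$. Their flow therefore preserves volume
fractions.\footnote{This is Moser's construction \cite{Moser}.} If $|v|<1$ their
worldlines are timelike. Over an interval $[t_0,t_1]$ of length $\Delta$ their
clocks then lose, on average, the fraction
\begin{equation}\label{eq:eps}
\eps=\frac1\Delta\int_{t_0}^{t_1}\big\langle N\big(1-\sqrt{1-v^2}\,\big)\big\rangle\,\dd t
\end{equation}
of the elapsed time. For slow outflows $\eps\simeq\frac12\av{Nv^2}$, a kinetic
energy per unit mass.

Small voids have small $\eps$. Let $N=1$ and $v=DU$. Suppose a slice divides into
cells, each with mean expansion $3H$ and each obeying the Poincar\'e inequality
$\int(U-U_{\rm cell})^2\le(L/\pi)^2\int|DU|^2$, where $U_{\rm cell}$ is the mean
over the cell.\footnote{A convex Euclidean cell of diameter $L$ obeys it
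\cite{PW}. A distortion of the metric by a bounded factor changes $L$ by a
bounded factor, whatever it does to the curvature.} Since
$\av{v^2}=-\av{(U-U_{\rm cell})\,\delta\theta}$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{eq:poincare}
\av{v^2}\le(L/\pi)^2\av{\delta\theta^2}\,.
\end{equation}

The first result is the exact form of Wiltshire's balance.

\begin{theorem}\label{th:id}
For irrotational dust with $\Lambda=0$ on closed comoving slices, let $v=DU$ be
the outflow, $S_{ij}$ the trace-free part of $D_iv_j$, and $\mathcal R_{ij}$ the
spatial Ricci tensor. Then
\begin{equation}\label{eq:id}
\Leff=-\av{\mathcal R_{ij}v^iv^j}-\av{|\sigma-S|^2}\,.
\end{equation}
\end{theorem}

\begin{proof}
The momentum constraint is $D^j\sigma_{ij}=\frac23D_i\theta$. Contract it with
$v^i$, integrate by parts and use $D\cdot v=\delta\theta$, to obtain
$\av{\sigma_{ij}S^{ij}}=\frac23\av{\delta\theta^2}$. Commuting derivatives gives
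Bochner's formula
$\av{|Dv|^2}=\av{\delta\theta^2}-\av{\mathcal R_{ij}v^iv^j}$, so that
$\av{|S|^2}=\frac23\av{\delta\theta^2}-\av{\mathcal R_{ij}v^iv^j}$. Hence
\[
\av{|\sigma-S|^2}=\av{|\sigma|^2}-\tfrac23\av{\delta\theta^2}-\av{\mathcal R_{ij}v^iv^j}
=-\cQ-\av{\mathcal R_{ij}v^iv^j}\,.\qedhere
\]
\end{proof}

A positive counterterm thus needs outflow along directions of negative
curvature.\footnote{The integration by parts is the device behind the
almost-Schur lemma of De~Lellis and Topping \cite{DT}, which Cheng \cite{Cheng}
extended to tensors obeying a constraint of this type. I have not seen it applied
to $\cQ$.} It does occur. Take a closed hyperbolic space of sectional curvature
$-\kappa$ and a non-constant eigenfunction, $D^2\zeta=-\alpha\zeta$. The
expansion tensor $(H-\kappa\zeta)q_{ij}+D_iD_j\zeta$ satisfies the momentum
constraint exactly, because $D^jD_iD_j\zeta-D_iD^2\zeta=-2\kappa D_i\zeta$. The
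Hamiltonian constraint then defines a dust density, which is positive if
$H^2>\kappa$ and $\zeta$ is small. For these initial data
$\delta\theta=-(\alpha+3\kappa)\zeta$ and $U=(1+3\kappa/\alpha)\zeta$, while
$\av{|\sigma|^2}=\frac23\alpha(\alpha+3\kappa)\av{\zeta^2}$. Therefore
\begin{equation}\label{eq:example}
\Leff=\frac{2\kappa\alpha}{\alpha+3\kappa}\,\av{v^2}>0\,.
\end{equation}
On small scales this is $2\OK H^2\av{v^2}$. The curvature enters as Wiltshire
suggested, but it comes multiplied by the square of a speed.

One may object that in the real cosmic web $\mathcal R_{ij}$ is locally enormous,
and that comoving slices do not survive shell crossing. The main result meets
both objections by averaging over time. Let $P(t)$ solve
\begin{equation}\label{eq:window}
\ddot P=-a^2,\qquad P(t_0)=P(t_1)=0\,.
\end{equation}
It is positive inside the interval, and nearly parabolic if the interval is
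short. Define the \emph{running coupling} at time resolution $\Delta$ by
\begin{equation}\label{eq:running}
\Lambda(\Delta)=\int_{t_0}^{t_1}aP\,\Leff\,\dd t\bigg/\int_{t_0}^{t_1}aP\,\dd t\,.
\end{equation}
If $\Leff$ is constant, then $\Lambda(\Delta)$ is that constant. With maxima
taken over the interval, set
\[
\eta=\Delta\max|H|\,,\qquad \nu=\max N-1\,,\qquad \rho_p=\max_t\av{N\rho^p}^{1/p}.
\]

\begin{theorem}\label{th:bound}
If (\ref{eq:sec}) holds, then for any outflow with $|v|<1$
\begin{equation}\label{eq:main}
\Lambda(\Delta)\le\frac{e^{6\eta}}{1-\eps}
\left(\frac{12\,\eps}{\Delta^2}+\frac{\Delta^2}{30}(4\pi G\rho_2)^2
+5(\eps+\nu)^{2/3}\,4\pi G\rho_3\right).
\end{equation}
Moreover, whatever the density and lapse may be,
\begin{equation}\label{eq:accel}
\int_{t_0}^{t_1}aP\,\frac{3\ddot a}{a}\,\dd t\bigg/\int_{t_0}^{t_1}aP\,\dd t
\;\le\;\frac{e^{3\eta}}{1-\eps}\,\frac{12\,\eps}{\Delta^2}\,.
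\end{equation}
In neither inequality can the coefficient $12$ be lowered.
\end{theorem}

The right side of (\ref{eq:main}) increases with $\eps$, $\nu$ and $\rho_p$, so
upper bounds may be used for all of them. The best resolution is then roughly
$\Delta^2=\sqrt{360\,\eps}/4\pi G\rho_2$, at which
\begin{equation}\label{eq:opt}
\Lambda(\Delta)\le\frac{4\pi G\,e^{6\eta}}{1-\eps}
\Big(\sqrt{8\eps/5}\;\rho_2+5(\eps+\nu)^{2/3}\rho_3\Big).
\end{equation}
On comoving slices $\nu=0$. At fixed $H$ and density moments, this ceiling on the
counterterm then vanishes linearly with the outflow speed.

The idea of the proof is to change observers. The dust expands unevenly, and the
variance of its expansion spoils the average of Raychaudhuri's equation. The
observers of (\ref{eq:outflow}) expand evenly, but they are accelerated. Optimal
transport supplies a third family, which falls freely, has no vorticity, starts
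and ends evenly spread, and ages at least as much on average as the second.

This use of transport is due in Riemannian geometry to Cordero-Erausquin, McCann
and Schmuckenschl\"ager \cite{CMS}, and in spacetime to McCann \cite{McCann} and
Mondino and Suhr \cite{MS}. Cavalletti and Mondino \cite{CM} derived an
isoperimetric inequality by working along maximizing geodesics from one surface.
Ketterer, Metsch, Ohanyan and Zanardini \cite{KMOZ} have recently treated
transport between spacelike surfaces. The lemma below is a variant of their
results, and I prove it because I need it with proper time as the cost and with
no causal separation hypothesis. The new step is the passage from the lemma to a
bound on the volumes of a given foliation.

Let $d(x,z)$ be the longest proper time from $x$ to $z$, taken as zero if no
future timelike curve joins them. Let $\cD_0\subset\Sigma_{t_0}$ and
$\cD_1\subset\Sigma_{t_1}$ be compact domains with smooth or empty boundary. Let
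their volumes be $a_0^3$, $a_1^3$ and their normalized volume measures $\mu_0$,
$\mu_1$. Define $\cT$ as the supremum of $\int d\,\dd\pi$ over probability
measures $\pi$ on $\cD_0\times\cD_1$ with marginals $\mu_0$ and $\mu_1$.

\begin{lemma}
There is a family of unit-speed timelike geodesics $c:[0,\tau]\to M$ from $\cD_0$
to $\cD_1$, a measure $m$ of total mass at most one on the family, and a smooth
function $y(s)>0$ along each geodesic, such that
\begin{itemize}
\item[\rm(i)] $\int\tau\,\dd m=\cT$;
\item[\rm(ii)] $y''+\frac13\Ric(c',c')\,y\le0$, with $y(0)\ge a_0$ and $y(\tau)\ge a_1$;
\item[\rm(iii)] $\int\!\!\int_0^\tau\Phi(c(s))\,y^3\,\dd s\,\dd m\le
\int_{J^+(\cD_0)\cap J^-(\cD_1)}\Phi\,\dd{\rm vol}$ for every Borel function $\Phi\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Rays.} In a globally hyperbolic spacetime $d$ is finite and continuous, and
when positive it is attained by a geodesic \cite[Ch.~14]{ONeill}. Kantorovich
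duality for a continuous cost on compact spaces \cite[Ch.~1]{Sant} gives a
maximizer $\pi$ and continuous functions $\varphi$, $\psi$ with
\begin{equation}\label{eq:dual}
d(x,z)\le\varphi(x)+\psi(z)\quad\hbox{on }\cD_0\times\cD_1\,,
\end{equation}
and with equality on the support of $\pi$. Call a maximizing geodesic from $x$ to
$z$ a \emph{ray} if $d(x,z)=\varphi(x)+\psi(z)>0$.

Two rays with different starting points have no common interior point. Otherwise
they would cross at an angle, since a geodesic meets $\Sigma_{t_0}$ only once.
Exchanging their final parts would give two timelike curves with corners, which
are not maximizing. Then $d(x_1,z_2)+d(x_2,z_1)>d(x_1,z_1)+d(x_2,z_2)$, contrary
to (\ref{eq:dual}).

\emph{Regularity.} Let $A$ be the $\sigma$-compact set of interior points of
$\cD_0$ at which a ray starts. Deform a ray from $x\in A$ to $z$ into a smooth
family of timelike curves, running from nearby points $\tilde x\in\Sigma_{t_0}$
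to $z$. Their length $\ell$ is a smooth function, and
\begin{equation}\label{eq:support}
\ell(\tilde x)-\psi(z)\le\varphi(\tilde x)\,,\qquad\hbox{with equality at }\tilde x=x\,.
\end{equation}
So for some integer $l$, and some ball from a fixed countable base of coordinate
balls, $\varphi+l|\tilde x|^2$ agrees at $x$ with its convex envelope on that
ball. A convex function coincides with a $C^2$ function outside a set of
arbitrarily small measure \cite{Alberti,Imomkulov}. Up to a null set, $A$ is
therefore a countable disjoint union of Borel sets $K_i$, on each of which
$\varphi$ equals a $C^2$ function $\chi_i$. After removing another null set,
every point of $K_i$ is a point of density of $K_i$.

Fix $x\in K_i$ and a ray $c$ from $x$, and write $\chi=\chi_i$. For any
deformation, (\ref{eq:support}) says that the restriction of $\chi-\ell$ to $K_i$
has a local minimum at $x$. A point of density cannot have an open cone of
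directions in which $\chi-\ell$ decreases. So at $x$
\begin{equation}\label{eq:minimum}
D(\chi-\ell)=0\,,\qquad DD(\chi-\ell)\ge0\,.
\end{equation}
The first variation of length is $\dd\ell(\xi)=g(c'(0),\xi)$. Hence $c'(0)=u(x)$,
where
\[
u=D\chi+\sqrt{1+|D\chi|^2}\;n\,.
\]
In particular the ray from $x$ is unique.

\emph{No focal points.} The geodesics with initial velocity $u$ form a $C^1$
family. For $\xi\in T_x\Sigma_{t_0}$ let $Y_\xi$ be the part of its variation
field orthogonal to $c'$. This is a Jacobi field with $Y_\xi'(0)=\nabla_\xi u$.
Let $j(s)$ be the absolute determinant of the map $\xi\mapsto Y_\xi(s)$. Since
$|Y_\xi(0)|^2=|\xi|^2+\dd\chi(\xi)^2$, we have $j(0)=\sqrt{1+|D\chi|^2}\ge1$.

Let $\xi\ne0$, and let $X\perp c'$ be any continuous, piecewise smooth field with
$X(0)=Y_\xi(0)$ and $X(\tau)=0$. It is the orthogonal part of a deformation of
the kind used above. Differentiate $\dd\chi=g(u,\cdot)$ along the path of the
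starting point, and subtract the second variation of length
\cite[Ch.~10]{ONeill}. The terms containing the acceleration of that path cancel,
and (\ref{eq:minimum}) becomes
\begin{equation}\label{eq:index}
g\big(Y_\xi'(0),Y_\xi(0)\big)+\int_0^\tau\Big(|X'|^2-g\big(R(X,c')c',X\big)\Big)\dd s\ge0\,.
\end{equation}
Suppose $Y_\xi(s_*)=0$ with $0<s_*<\tau$. Take $X=Y_\xi$ up to $s_*$, and $X=0$
afterwards. By the Jacobi equation the left side of (\ref{eq:index}) vanishes.
Adding to $X$ a small field $Z\perp c'$ that vanishes at both ends changes it by
$2g(Y_\xi'(s_*),Z(s_*))$ at first order. This forces $Y_\xi'(s_*)=0$, so that
$Y_\xi\equiv0$, a contradiction. Thus $j>0$ on $[0,\tau)$.

The quantity $g(Y_{\xi_1}',Y_{\xi_2})-g(Y_{\xi_2}',Y_{\xi_1})$ is constant along
$c$, and it vanishes at $s=0$ because $\dd\dd\chi=0$. The family therefore has no
vorticity, and Raychaudhuri's equation gives
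$(j^{1/3})''\le-\frac13\Ric(c',c')\,j^{1/3}$.

\emph{Volumes.} Restrict $\pi$ to the pairs with $d>0$. The first marginal of
this restriction is $f\mu_0$ with $0\le f\le1$, and it is concentrated on the
sets $K_i$. Label the rays by their starting points, keep those with $f>0$, and
put
\[
m=f\mu_0\,,\qquad y^3=a_0^3\,j/f\,.
\]
Uniqueness of the rays gives (i), and $y(0)\ge a_0$ is immediate.

Each geodesic of the $C^1$ family meets the Cauchy surface $\Sigma_{t_1}$ once,
transversally. The endpoint map $E$ is therefore $C^1$. Its Jacobian is $j(\tau)$
divided by the Lorentz factor between $c'(\tau)$ and $n$, so it is at most
$j(\tau)$. For compact $K\subset K_i$, the mass that leaves $K$ along rays
arrives in $E(K)$, whence
\[
\int_Kf\,\dd\mu_0\le\mu_1\big(E(K)\big)\le\frac{a_0^3}{a_1^3}\int_Kj(\tau)\,\dd\mu_0\,.
\]
So $y(\tau)\ge a_1$ for almost every ray. Discarding the others proves (ii).
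Finally, the map $(x,s)\mapsto c(s)$ is injective on the interiors of the rays.
Over each $K_i$ it is the restriction of a $C^1$ map, which pulls $\dd{\rm vol}$
back to $a_0^3\,j\,\dd s\,\dd\mu_0=y^3\,\dd s\,\dd m$. The area formula gives
(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
Apply the lemma to the whole slices $\Sigma_{t_0}$ and $\Sigma_{t_1}$. The flow
of $N(n-v)$ carries $\mu_0$ to $\mu_1$ along timelike curves whose mean length is
$(1-\eps)\Delta$. Writing $\lambda=\tau/\Delta$ for each ray, we have
\begin{equation}\label{eq:mean}
\bar\lambda\equiv\int\lambda\,\dd m=\cT/\Delta\ge1-\eps\,.
\end{equation}
Put $k=4\pi G\rho/3$ and $w=P/a^2$. The four-volume between the two slices is
$W=\int a^3\,\dd t$, and a long bar will denote the average over this region.
Two integrations by parts give
\begin{equation}\label{eq:B}
B\equiv\dot P(t_0)\,a_0-\dot P(t_1)\,a_1=W+\int_{t_0}^{t_1}P\ddot a\,\dd t\,.
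\end{equation}

\emph{One ray.} Let $t_s=t_0+s/\lambda$. By (\ref{eq:sec}) and (ii),
$y''+ky\le0$. Multiply this by $\lambda^2P(t_s)\ge0$ and integrate twice by
parts. As $\dot P(t_0)>0>\dot P(t_1)$, the endpoint bounds in (ii) give
\begin{equation}\label{eq:oneray}
\int_0^\tau a(t_s)^2\big(1-k\lambda^2w(t_s)\big)\,y\,\dd s\ge\lambda B\,.
\end{equation}
We must compare $t_s$ with the true time $t$ of the point $c(s)$. Along the ray
$\dd s\le(1+\nu)\,\dd t$, so $r\equiv\lambda/(1+\nu)\le1$, and
\[
t-t_0\ge r(t_s-t_0)\,,\qquad t_1-t\ge r(t_1-t_s)\,.
\]
Hence $|t-t_s|\le(1-r)\Delta$. Since $\lambda\ge r$, it follows that
\[
w(t)-\lambda^2w(t_s)\le C(1-r)\,,\qquad C\equiv\Delta\max|\dot w|+2\max w\,.
\]
The bracket in (\ref{eq:oneray}) is thus at most $F+Ck(1-r)$, where
$F=\max(1-kw,0)$ is a function on spacetime that does not depend on the ray.

\emph{All rays.} Integrate (\ref{eq:oneray}) against $m$, and apply H\"older's
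inequality with exponents $\frac32$ and $3$ to each of the two terms. Using
$\int_0^\tau a(t_s)^3\,\dd s=\lambda W$ and (iii), we find
\[
\bar\lambda B\le W\,\bar\lambda^{2/3}\big(\slab{F^3}\big)^{1/3}
+CW\Big(\int\lambda(1-r)^{3/2}\,\dd m\Big)^{2/3}\big(\slab{k^3}\big)^{1/3}.
\]
Because $r\sqrt{1-r}\le2/\sqrt{27}$, the last integrand is at most
$(2/\sqrt{27})(1+\nu-\lambda)$. By (\ref{eq:mean}), and since $m$ has mass at
most one, its integral is at most $(2/\sqrt{27})(\eps+\nu)$. Dividing by
$\bar\lambda W/3$ and using (\ref{eq:mean}) again,
\begin{equation}\label{eq:holder}
\frac{3B}{W}\le3\bigg(\frac{\slab{F^3}}{1-\eps}\bigg)^{1/3}
+\frac{4^{1/3}C(\eps+\nu)^{2/3}}{1-\eps}\big(\slab{k^3}\big)^{1/3}.
\end{equation}
Now $3x^{1/3}\le2+x$ for $x\ge0$. Also $F\le1$, and $F^3\le1-3kw+3k^2w^2$ for all
$kw\ge0$. So the first term on the right of (\ref{eq:holder}) is at most
\[
3+\frac{\eps}{1-\eps}-3\,\slab{kw}+3\,\slab{k^2w^2}\,.
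\]
By (\ref{eq:Leff}), (\ref{eq:running}) and (\ref{eq:B}),
$3B/W-3+3\,\slab{kw}=\slab{w}\,\Lambda(\Delta)$. Therefore
\begin{equation}\label{eq:master}
\slab{w}\,\Lambda(\Delta)\le\frac{\eps}{1-\eps}+3\,\slab{k^2w^2}
+\frac{4^{1/3}C(\eps+\nu)^{2/3}}{1-\eps}\big(\slab{k^3}\big)^{1/3}.
\end{equation}

\emph{Constants.} Let $a_\pm$ be the extremes of $a$, so that
$a_+\le e^\eta a_-$, and let $p=\frac12(t-t_0)(t_1-t)$. From (\ref{eq:window}),
$a_-^2p\le P\le a_+^2p$ and $|\dot P|\le\frac12a_+^2\Delta$. Also
$\max p=\Delta^2/8$, $\int p\,\dd t=\Delta^3/12$ and
$\int p^2\,\dd t=\Delta^5/120$. These give
\[
\slab{w}\ge e^{-3\eta}\frac{\Delta^2}{12}\,,\qquad
\frac{\slab{k^2w^2}}{\slab{w}}\le e^{4\eta}\frac{\Delta^2}{10}\Big(\frac{4\pi G\rho_2}{3}\Big)^2,\qquad
C\le\frac{3+\eta}{4}\,e^{2\eta}\Delta^2\le\tfrac34e^{7\eta/3}\Delta^2,
\]
while $(\slab{k^3})^{1/3}\le4\pi G\rho_3/3$. Substituting in (\ref{eq:master}),
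and noting that $3\cdot4^{1/3}<5$, proves (\ref{eq:main}). Condition
(\ref{eq:sec}) remains true if $\rho$ is replaced by zero, and
(\ref{eq:master}) then gives (\ref{eq:accel}).

\emph{Optimality.} Take flat spacetime with a spatial torus of unit volume and
inertial time $T$. Slice it by $T=t'+\beta\zeta(t',x)$, where $\beta$ is small
and $\zeta$ vanishes at both ends of the interval, with
$\nabla\zeta\not\equiv0$. Then
$a^3=1-\frac12\beta^2\int|\nabla\zeta|^2\,\dd^3x+O(\beta^4)$ and
$v=\beta\nabla\zeta+O(\beta^2)$. So $\eps$ is the time average of $1-a^3$, up to
$O(\beta^3)$. As $a_0=a_1=1$, we have $B=\int a^2\,\dd t$, and hence
$\slab{w}\,\Lambda(\Delta)=3(B-W)/W=\eps+O(\beta^3)$. Since
$\slab w\to\Delta^2/12$ and $\eta\to0$, the ratio of the two sides of either
inequality tends to one as $\beta\to0$.
\end{proof}

We can now put in numbers. They are illustrative inputs, and I have measured none
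of them. Take $\eps\le2\times10^{-6}$, which corresponds to an rms outflow of
about $600$\,km\,s$^{-1}$. The Timescape parameters themselves point to such a
value. That model neglects shear, so
$\av{\delta\theta^2}=\frac32\cQ\simeq0.26H^2$. With $L=30\,h^{-1}$Mpc and
$H=100\,h$\,km\,s$^{-1}$Mpc$^{-1}$, (\ref{eq:poincare}) then limits the rms
outflow to about $490$\,km\,s$^{-1}$. Below, $H_*$ is the largest value of $H$ in
an interval that ends today.

First make no assumption about the density. With $\eta=0.3$, (\ref{eq:accel})
bounds the mean of $3\ddot a/a$ by $7\times10^{-4}H_*^2$. Flat \LCDM\ with
$\OM=0.3$ has $3\ddot a/a>0.68H_*^2$ throughout the same interval. The gap is a
factor of about a thousand. Since $1-\sqrt{1-v^2}\le v^2$, closing it would take
an rms outflow above $13\,000$\,km\,s$^{-1}$.

The Timescape volume does not accelerate, so testing it requires
(\ref{eq:main}). Take comoving slices with $\OM\le0.4$ and $\rho\le200\av\rho$,
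far above the mean density of the Timescape walls. Then
$\av{\rho^2}\le200\av\rho^2$ and $\av{\rho^3}\le200^2\av\rho^3$. With
$\eta=0.06$,
\begin{equation}\label{eq:number}
\Lambda(\Delta)\le1.44\,(0.0067+0.0087+0.0163)\,H_*^2<0.046\,H_*^2\,.
\end{equation}
The Timescape backreaction exceeds this by a factor of more than three, and the
\LCDM\ constant by a factor of more than forty. All the DESI closure values
quoted above exceed it too. No exact solution that meets these hypotheses has any
of those volume histories. A large curvature at void centres does not alter the
conclusion. It follows from the Hamiltonian constraint in a nearly empty,
expanding region, whereas the counterterm also depends on the shear that
accompanies uneven expansion, as (\ref{eq:id}) shows.

The theorems have limits. They concern volumes, and say nothing directly about
light propagation or the dressed parameters of the Timescape. They require closed
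slices, or else domains so large that their boundaries are
negligible.\footnote{Let the slices be non-compact, and average over a compact
domain $\cD_t$ carried by $n$, with $v$ tangent to its boundary. Let $bW$ be the
four-volume of the part of $J^+(\cD_{t_0})\cap J^-(\cD_{t_1})$ outside its world
tube, and let $1+\nu$ bound the lapse there too. Setting $\rho=0$ outside the
tube replaces $\slab{F^3}$ by $\slab{F^3}+b$ in (\ref{eq:holder}). Both
inequalities of Theorem~\ref{th:bound} then hold with $12\eps$ replaced by
$12(\eps+b)$. For a single horizon volume $b$ is not negligible, so applying the
bound there assumes that this volume is typical of a much larger or closed
space.} The density terms in (\ref{eq:main}) become weak if stars or halo cores
are resolved, although (\ref{eq:accel}) is unaffected. The example that fixes the
coefficient 12 is an effect of slicing. For comoving dust, (\ref{eq:example}) is
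of order $\eps$ while (\ref{eq:opt}) is of order $\sqrt\eps$, and I do not know
which is the true worst case. Finally, regions joined by narrow necks could have
relativistic outflows, and are not excluded.

These statements can be checked with existing tools. The simulations of
ref.~\cite{Williams} are periodic and have $\Lambda=0$, so
Theorem~\ref{th:bound} applies to the solutions they approximate. One linear
elliptic equation per snapshot, (\ref{eq:outflow}), yields $\eps$, and with it a
ceiling on the counterterm that involves no fitted background. Should surveys
establish that the cosmic volume accelerates at the \LCDM\ rate, then within the
setting above either the strong energy condition fails, or the voids that drive
the acceleration flow out at several per cent of the speed of light.

\section*{Acknowledgements}
The idea of linking a running cosmological term to the kinetic energy of void
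expansion is Wiltshire's \cite{W24}. The transport and Bochner techniques are
borrowed from the works cited where they are used. The argument excluding focal
points follows Brendle \cite{Brendle}.

\end{document}
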